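\documentclass[preprint,fleqn]{revtex4}
\usepackage{amssymb,amsmath,bm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Proof of Chaos and Period-doubling Cascades in the Delayed Love Dynamical Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the global dynamics of the love model with a delayed return, for which Son and Park proved a Hopf bifurcation and observed numerically a period-doubling route to chaos. We prove that chaos and period-doubling cascades occur for every couple with a non-secure member, for every positive delay, and for all forgetting coefficients, appeals and synergies. Only the two coefficients of reactiveness to love have to be chosen. As one of them increases, a return map acquires a horseshoe, and on the way it passes through infinitely many cascades, which contain stable cycles of every period. A couple without a non-secure member is never chaotic. The proof is analytic and uses the original nonlinearities.
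\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{sec:1}

The description of a love affair by differential equations goes back to a classroom note of Strogatz \cite{Strogatz}. Rinaldi, Gragnani and Feichtinger developed it into a family of models with several types of personality \cite{Rinaldi,Rinaldi1,Gragnani}. A secure individual always welcomes more love, a non-secure one withdraws when the partner becomes too involved, and a synergic one finds the partner more appealing when in love. These models are planar, so a couple may oscillate but cannot be chaotic. Chaos appears in extended settings. Sprott found it numerically in a love triangle \cite{Sprott}, and Yarahmadian recently gave a computer-assisted proof of strange attractors for a discrete map of successive dates \cite{Yarahmadian}.

A delay in communication leads instead to delay differential equations (DDEs). Liao and Ran showed that it can produce a Hopf bifurcation \cite{Liao}. Son and Park identified the non-secure return as the cause, and their computations revealed period doubling and chaos \cite{SonPark}. Stability switches and other placements of the delays were studied later \cite{Bielczyk,Matsumoto}. To our knowledge, neither chaos nor a cascade has been proved for any of these delayed models. Such proofs are scarce for DDEs in general. The analytic ones mostly use a feedback designed for the purpose \cite{Heiden,LaniWayda}. For the Mackey--Glass equation, chaos was established only very recently, with computer assistance and near one parameter point \cite{Henot}.

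In this paper, we determine which couples in the model of Ref.~\cite{SonPark} can be chaotic. Fix the types of the two individuals, the delay, and all coefficients except the two that measure reactiveness to love. We prove that chaos occurs for some values of these two coefficients if and only if the delay is positive and someone is non-secure. In that case, we also prove that there are infinitely many period-doubling cascades, each containing stable cycles at every stage. The delay may be arbitrarily short or long.

Section~\ref{sec:2} recalls the model and what is known about it. Section~\ref{sec:3} constructs a return map, and Section~\ref{sec:4} derives the horseshoe and the cascades from it. Section~\ref{sec:5} concludes.

\section{Love dynamical model}
\label{sec:2}

Let $x_i$ be the feeling of individual $i$ for the partner $j$, positive for love and negative for hate. The model is
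\begin{equation}\label{model}
\dot x_i(t)=-\alpha_i x_i(t)+\beta_i r_i\big(x_j(t-\tau)\big)+a_i\big\{1+S_i\big(x_i(t)\big)\big\}.
\end{equation}
The three terms are oblivion, return and instinct. Here $\alpha_i>0$ is the forgetting coefficient, $\beta_i>0$ is the reactiveness to love, and $a_i=\gamma_iA_j>0$ is the reaction to the partner's appeal. The function $r_i$ is one of the linear, secure and non-secure returns
\begin{equation}\label{returns}
r^l(x)=x,\qquad r^s(x)=\frac{x}{1+|x|},\qquad
r^n(x)=\frac{x}{1+|x|}\,\frac{1-x_+^8}{1+x_+^8},
\end{equation}
where $x_+=\max(x,0)$. Each is $C^1$, has a bounded derivative, and has slope $1$ at the origin. The synergic function is $S_i(x)=\sigma_ix_+^8/(1+x_+^8)$ with $\sigma_i\ge0$, and $\sigma_i=0$ describes a non-synergic individual. In the variables $x_1(t)$ and $x_2(t-\tau)$, only the round-trip delay $T=2\tau$ appears. Our results therefore also hold for unequal delays with sum $T$.

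Let us comment on the result of Son and Park \cite{SonPark}. Take a steady state that is linearly stable for $\tau=0$, and put $c_i=\beta_ir_i'$ and $\alpha_i^s=\alpha_i-a_iS_i'$ there. They proved that it undergoes a Hopf bifurcation at some delay if $c_1c_2<-|\alpha_1^s\alpha_2^s|$, which requires a non-secure return. This theorem is local. Beyond it, they continued numerically the first period doubling, and inferred the cascade and the chaos from orbit diagrams and an estimated Lyapunov exponent.

To prove such statements we need definitions. We call the model \emph{chaotic} if its semiflow has positive topological entropy on a compact invariant set. For a family of return maps and an odd number $n$, a \emph{period-doubling cascade with base $n$} is a set of pairs (parameter, periodic orbit), connected in the Hausdorff metric, which for every $j\ge0$ contains
\begin{enumerate}
\item an orbit of least period $2^jn$ with all multipliers inside the unit circle, and
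\item an orbit of least period $2^jn$ with multiplier $-1$ that is a limit of members of least period $2^{j+1}n$.
\end{enumerate}
The parameter need not vary monotonically along a cascade.

\section{Return map analysis}
\label{sec:3}

Throughout this section, $r_2=r^n$, the return $r_1$ is any of the three, and $\tau>0$, $\alpha_i$, $a_i$, $\sigma_i$ are fixed. When $x_1$ has a large amplitude, the return $r^n(x_1)$ is nearly constant except while $x_1$ is near zero. Each such passage gives $x_2$ a delayed kick, and a slow passage gives a strong kick. We use this to stretch and fold the phase space. Reducing a DDE with a large parameter to a map is a known strategy \cite{Kashchenko}, and so is the use of grazing orbits as a source of stretching \cite{Nordmark}.

\subsection{Impulse Limit}
\label{sec:3-1}

For $\beta_2>a_2$, define
\begin{equation}\label{scales}
\kappa=\beta_2-a_2,\qquad L=\beta_1\kappa,\qquad
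\epsilon=\frac{\beta_2}{\kappa L},\qquad b=2\epsilon\ln L .
\end{equation}
We let $L\to\infty$ with $b$ in a compact subset of $(0,\infty)$. Then $\epsilon\to0$ and $\kappa=a_2/(\epsilon L-1)\to0$. The symbol $o(1)$ refers to this limit.

With $x_1(t)=Lu(t)$ and $x_2(t-\tau)=\kappa v(t)$, the model becomes
\begin{equation}\label{scaled}
\dot u=-\alpha_1u+v+h_1,\qquad
\dot v=-\alpha_2v-1+G+h_2,\qquad G(t)=g\big(u(t-T)\big).
\end{equation}
The remainders are $h_1=r_1(\kappa v)/\kappa-v+a_1\{1+S_1(Lu)\}/L$ and $h_2=a_2S_2(\kappa v)/\kappa$. They always satisfy $|h_i|\le C(1+|v|)$, and they are $o(1+|v|)$ as long as $\kappa v\to0$. The feedback is
\[
g(u)=\epsilon L\{1+r^n(Lu)\}=\epsilon\,\frac{1+\chi(Lu)}{|u|+1/L},\qquad
\chi(x)=\frac{2x_+}{1+x_+^8}.
\]
Hence, for any fixed $c>0$,
\begin{equation}\label{gbounds}
\frac{\epsilon}{|u|+1/L}\le g\le\frac{3\epsilon}{|u|+1/L},\qquad
|g'|\le\frac{C\epsilon}{(|u|+1/L)^2},\qquad
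\int_{-c}^{c}g\,du=b+o(1).
\end{equation}
A variation $(p,q)$ of $(u,v)$ obeys
\begin{equation}\label{var}
\dot p=-\hat\alpha_1p+r_1'(\kappa v)q,\qquad
\dot q=-\hat\alpha_2q+g'\big(u(t-T)\big)p(t-T),
\end{equation}
where $\hat\alpha_1=\alpha_1-a_1S_1'(Lu)$ and $\hat\alpha_2=\alpha_2-a_2S_2'(\kappa v)$ are bounded.

First, consider the \emph{free motion}, obtained by dropping $G$, $h_1$ and $h_2$. For
$Z=(U,V)=\big(u+1/(\alpha_1\alpha_2),\,v+1/\alpha_2\big)$ it reads
\begin{equation}\label{free}
\dot Z=\mathsf AZ,\qquad
\mathsf A=\begin{pmatrix}-\alpha_1&1\\0&-\alpha_2\end{pmatrix}.
\end{equation}
Let $\alpha_-$ and $\alpha_+$ be the smaller and the larger of $\alpha_1,\alpha_2$, and let $\mathbf e=(0,1)$. The first component of $e^{t\mathsf A}\mathbf e$ is
\[
k(t)=\int_0^te^{-\alpha_1(t-y)-\alpha_2y}\,dy,\qquad 0<k(t)<1/\alpha_+\quad(t>0).
\]
The free motion from $u=v=0$ is $u_0(t)=-\int_0^tk$, and we put $\Delta=-u_0(T)>0$. At a critical point of $u$ we have $\ddot u=-\alpha_1\alpha_2U$, so it is a nondegenerate maximum if $U>0$. We call it a \emph{top}. The slope $w=V/U$ satisfies
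\begin{equation}\label{riccati}
\dot w=(\alpha_1-\alpha_2)w-w^2,\qquad \dot U=(w-\alpha_1)U .
\end{equation}
Every positive $w$ tends monotonically to $w_\infty=\alpha_1-\alpha_-$. The slope of $e^{t\mathsf A}\mathbf e$ starts from $+\infty$, so it always exceeds $w_\infty$.

Now take a sequence of solutions with $L\to\infty$, such that $b$ and the initial values converge and the histories of $u$ stay away from zero. Take also variations with bounded histories and convergent initial values. While $u(t-T)$ stays away from zero, the delayed terms tend to zero. By Gronwall's inequality, $(u,v)$ then converges in $C^1$ to a free motion $(\bar u,\bar v)$, and $(p,q)$ converges uniformly to a solution $(\bar p,\bar q)$ of Eq.~(\ref{free}). For the latter it is enough that $\hat\alpha_1$ is bounded and converges off the isolated zeros of $\bar u$. Suppose that $\bar u(t_0)=0$ at a time near which this convergence holds. We need two cases.

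\emph{Crossing.} Let $\dot{\bar u}(t_0)\ne0$. By Eq.~(\ref{gbounds}), $G\,dt$ converges weakly near $t_0+T$ to a point mass
\begin{equation}\label{cross}
K=b/|\dot{\bar u}(t_0)| .
\end{equation}
Thus $(u,v)$ stays bounded and $\bar v$ jumps by $K$ at $t_0+T$. We call this jump a \emph{kick}. To treat the variation, put $\psi=p/\dot u$ and $\hat q=q-G\psi(t-T)$. With $\psi$ and $\dot\psi$ evaluated at $t-T$, Eq.~(\ref{var}) becomes
\begin{equation}\label{hat}
\dot p=-\hat\alpha_1p+r_1'(\kappa v)(\hat q+G\psi),\qquad
\dot{\hat q}=-\hat\alpha_2(\hat q+G\psi)-G\dot\psi .
\end{equation}
Since $\ddot u=-\hat\alpha_1\dot u+r_1'(\kappa v)\dot v$, we have
\begin{equation}\label{psidot}
\dot\psi=r_1'(\kappa v)\,(q\dot u-p\dot v)/\dot u^2 .
\end{equation}
Therefore $\psi$ and $\dot\psi$ converge uniformly near $t_0$. By Eq.~(\ref{hat}), $p$ stays bounded and $(\bar p,\bar q)$ jumps by $K\psi\,\mathsf A\mathbf e-K\dot\psi\,\mathbf e$, with the limiting values of $\psi$ and $\dot\psi$ at $t_0$. This is exactly the variation of the term $Ke^{(t-t_0-T)\mathsf A}\mathbf e$ created by the kick, because $\delta t_0=-\psi$ and $\delta K=-K\dot\psi$.

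\emph{Near miss.} Let $\dot{\bar u}(t_0)=0$, and suppose that the maximum $d$ of $u$ near $t_0$ satisfies
\begin{equation}\label{miss}
d/\epsilon^2\to-\xi,\qquad \xi=2\pi^2/K^2,\qquad 0<K<\infty .
\end{equation}
Here $u<0$ and $\ddot u=-1+O(|t-t_0|)+o(1)$. Measure time from the maximum in units of $\epsilon$. Dominated convergence shows that the positive measures $g(u)\,dt$ and $\epsilon^2g'(u)\,dt$ concentrate at $t_0$, with masses
\[
\int_{\mathbb R}\frac{dy}{\xi+y^2/2}=K,\qquad
\int_{\mathbb R}\frac{dy}{(\xi+y^2/2)^2}=\frac{K^3}{4\pi^2}.
\]
Thus there is again a kick $K$ at $t_0+T$. The rescaled variation $\epsilon^2(p,q)$ tends to zero before it, and to $K^3\bar p(t_0)\mathbf e/(4\pi^2)$ just after it.

We call the free motion interrupted by these kicks the \emph{impulse orbit}. Induction over the kicks gives the following lemma.

\begin{lem}\label{lem}
Suppose that on $[0,t_e]$ the impulse orbit has finitely many zeros, none at the time of a kick, and that each zero $t_0\le t_e-T$ is a crossing or a near miss.
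\begin{enumerate}
\item The solutions are bounded, and converge in $C^1$ to the impulse orbit away from the kicks.
\item Until the kick of the first near miss, $p$ is bounded, and $(p,q)$ converges away from the kicks to the corresponding variation of the impulse orbit.
\item After that kick, the same holds for $\epsilon^2(p,q)$. The limit is $K^3\bar p(t_0)/(4\pi^2)$ times the derivative of the impulse orbit with respect to $K$. At a further near miss, this rule applies to the rescaled variation.
\end{enumerate}
\end{lem}

The histories need not converge. Consequently, by passing to subsequences, the estimates drawn from this lemma below are uniform in $b$ and in the initial state.

\subsection{Construction of the Return Map}
\label{sec:3-2}

We use the section $u(0)=1$, on which $U=U_1=1+1/(\alpha_1\alpha_2)$. A state on it is $z=(w,\phi)$, where $w=V(0)/U_1$ and the history $\phi$ of $u$ lies in
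\[
\Omega=\big\{\phi\in C[-T,0]:\ \phi(0)=1,\ \ 1/2\le\phi\le U_1e^{(\alpha_1+1)T}\big\}.
\]
We use the maximum norm. The orbits that we follow fall through zero, rise to a first top just below zero, rise to a second top close to zero, and are then thrown far above the section. The first top stretches, and the second one folds.

\emph{First top.} For $w$ near $w_\infty$, the impulse orbit crosses zero with a speed $c_0(w)$. We have $c_0(w_\infty)=1/\alpha_+$. Also $c_0'<0$, because the planar flow maps $u=1$ to $u=0$ by a local diffeomorphism that is increasing in $v$. With time measured from the crossing, the orbit after the kick is
\[
\bar u(t)=u_0(t)-c_0k(t)+(b/c_0)\,k(t-T).
\]
Let $H(w,b)$ be the maximum of this expression over $t\ge T$. For $w=w_\infty$, the first two terms add up to $-(1-e^{-\alpha_-t})/(\alpha_1\alpha_2)$. Therefore $H(w_\infty,b)$ vanishes at
\begin{equation}\label{binf}
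b_\infty=\min_{t>T}\frac{1-e^{-\alpha_-t}}{\alpha_1\alpha_2\alpha_+k(t-T)}>\Delta .
\end{equation}
The inequality follows from $\alpha_+k<1$. Near $(w_\infty,b_\infty)$, the maximum is a top, and differentiation gives $\partial_wH>0$ and $\partial_bH>0$. Hence $H=0$ defines a strictly decreasing function $w_*(b)$ with $w_*(b_\infty)=w_\infty$.

Fix small compact intervals $I$ around $w_\infty$ and $B$ around $b_\infty$. We require that $b>\Delta$ on $B$, that $w_*(B)$ lies in the interior of $I$, and that any zeros near the top lie within $T/2$ of it, so that their kicks come later. By Lemma~\ref{lem} and the formula for $\ddot u$, the true solution has a unique nondegenerate maximum there. Its height $d_1$ satisfies
\begin{equation}\label{d1}
d_1=H(w,b)+o(1),\qquad \partial_wd_1=\partial_wH+o(1).
\end{equation}

\emph{Second top.} After a near miss with kick $K$, the impulse orbit is $u_0(t)+Kk(t-T)$. Its maximum $M(K)$ over $t\ge T$ vanishes at $K_*=\min_{t>T}|u_0(t)|/k(t-T)$, and $M'(K_*)>0$. Fix $K_-<K_*<K_+$ close to $K_*$, with the same requirement on zeros near the top. For the states with
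\begin{equation}\label{window}
d_1=-2\pi^2\epsilon^2/K^2,\qquad K\in[K_-,K_+],
\end{equation}
Lemma~\ref{lem} shows that the next top has a height $d_2$ with
\begin{equation}\label{d2}
d_2=M(K)+o(1),\qquad
\epsilon^2\partial_wd_2=\frac{K^3}{4\pi^2}M'(K)\,\partial_wH+o(1)>0 .
\end{equation}
We label this height by a number $s$:
\[
d_2=-2\pi^2\epsilon^2s^2\quad(s\le0),\qquad d_2=s^2/2\quad(s\ge0).
\]
For a small $s_0>0$, let $D$ be the closed set of $(b,w,\phi)\in B\times I\times\Omega$ that satisfy Eq.~(\ref{window}) and $|s|\le s_0$. By Eqs.~(\ref{d1}) and (\ref{d2}), for fixed $b$ and $\phi$ this is an interval of $w$, along which $s$ increases from $-s_0$ to $s_0$. On it, $w=w_*(b)+o(1)$ and $K\ne K_\pm$.

\emph{Return of the impulse orbit.} From now on, $t=0$ is the time of the second top. Let $0<|s|\le s_0$.

If $s<0$, there is one kick $1/|s|$ at time $T$. For $t=T+|s|y$ with $y\ge0$, we have $\bar u=-\Delta+y+O(s)$, so $\bar u$ crosses zero at $y=\Delta+O(s)$.

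If $s>0$, there are crossings at $t_\pm=\pm s+O(s^2)$, each with a kick $(b/s)\{1+O(s)\}$. For $t=T+t_-+sy$, we have $\bar u=-\Delta+by+O(s)$ until the second kick at $y=2+O(s)$. Since $b>\Delta$, the upward crossing lies strictly between the two kicks.

In both cases, the upward crossing has a speed of order $1/|s|$. It causes a last kick of order $|s|$ near $t=2T$, and Lemma~\ref{lem} applies. By the implicit function theorem, all these expansions are analytic in $|s|$. Thus
\[
\bar Z(3T)=|s|^{-1}Y_\pm(|s|,b),
\]
where $\pm$ is the sign of $s$, $Y_\pm$ is analytic, and $Y_\pm(0,b)$ is a positive multiple of $e^{2T\mathsf A}\mathbf e$.

The orbit then moves freely and comes down to $u=1$ with some slope $f(s,b)$. By Eq.~(\ref{riccati}), $f>w_\infty$. Moreover, $f\to w_\infty$ as $s\to0$, because the time of flight diverges. We put $f(0,b)=w_\infty$. Since $\mathbf e$ is not an eigenvector of $\mathsf A$,
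\[
\det\big(\partial_{|s|}\bar Z,\mathsf A\bar Z\big)\big|_{t=3T}
=-|s|^{-3}\big\{\det(Y_\pm,\mathsf AY_\pm)+O(s)\big\}\ne0 .
\]
A change of $s$ therefore moves $\bar Z(3T)$ transversally to the free flow, and $\partial_sf\ne0$. It follows that
\begin{equation}\label{fold}
s\,\partial_sf(s,b)>0\qquad(0<|s|\le s_0,\ b\in B).
\end{equation}

\subsection{Passage through the Fold}
\label{sec:3-3}

Lemma~\ref{lem} says nothing when $s\to0$, so we now estimate the true solution uniformly on $D$. We choose a small $\theta>0$, then $s_0\le\theta/4$, and finally $L$. The constants in $O(\cdot)$ are independent of all three. The positive constants $c$ and $C$ may depend on $\theta$.

Lemma~\ref{lem} applies up to the time $T-\theta$. It gives
\begin{equation}\label{parabola}
\ddot u=-1+O(\theta)\quad(|t|\le\theta),\qquad u(T-\theta)=-\Delta+O(\theta),
\end{equation}
as well as $v(T-\theta)=O(1)$ and $u\le-c$ on $[-\theta,-\theta/2]\cup[\theta/2,T-\theta]$. On $J=[T-\theta,T+\theta]$, put
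\[
P(t)=\int_{T-\theta}^tG,\qquad Q(t)=\int_{T-\theta}^tP,\qquad
\Lambda=P(T+\theta),\qquad \ell=|d_2|+1/L .
\]
The total kick $\Lambda$ satisfies
\begin{equation}\label{Lambda}
\kappa\Lambda=o(1),\qquad \Lambda\ge\epsilon\,\ell^{-1/2},\qquad
1/\Lambda\le C|s|+o(1).
\end{equation}
The first relation holds because $\kappa g\le C/(1+L|u|)$, while $|u|\le L^{-1/2}$ only for a time $O(L^{-1/4})$. The second holds because $g(u)\ge\epsilon/(2\ell)$ for $|t|\le\sqrt\ell$. It implies the third when $d_2\le L^{-1/2}$. For $d_2>L^{-1/2}$, we have $|\dot u|\le2s$ while $u\ge0$, so $\Lambda\ge(2s)^{-1}\int_0^{d_2}g\,du\ge b/(8s)$. In particular, $\Lambda$ is as large as we wish if $s_0$ is small.

On $J$, Gronwall's inequality gives $|v|=O(1+P)$, so $\kappa v\to0$. Integrating Eq.~(\ref{scaled}), we obtain
\begin{equation}\label{onJ}
\dot u+\alpha_1u=O(1)+\{1+O(\theta)\}P,\qquad
u=-\Delta+O(\theta)+\{1+O(\theta)\}Q .
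\end{equation}
If $u\ge-\Delta/2$, then $Q\ge\Delta/3$, and hence $P\ge Q/(2\theta)\ge\Delta/(6\theta)$. For small $\theta$, it follows that $\dot u\ge1$ whenever $t\in J$ and $-\Delta/2\le u\le1+\Delta$. Furthermore, $P(T+\theta/2)=\Lambda-o(1)$, so $u(T+\theta)\ge c\Lambda$. Thus
\[
J'=\{t\in J:\ |u(t)|\le\Delta/2\}
\]
is a single interval, and $\int_{J'}g(u)\,dt=O(1)$.

Let $t_r$ be the first time after $T+\theta$ at which $u=1$. Up to that time, $G=o(1)$ outside $J'+T$. By continuation, $0<V\le C\Lambda$, $U\le C\Lambda$ and $\kappa v\to0$, and therefore $\dot U\ge-(\alpha_1+1)U$. This has two consequences. First, $t_r\ge c\ln\Lambda-C$. Second, for any fixed $t_1$ and sufficiently small $s_0$,
\begin{equation}\label{high}
u\ge c(t_1)\Lambda\qquad\text{on }[T+\theta,t_1].
\end{equation}

Variation of constants gives $Z(3T)=\Lambda\{e^{2T\mathsf A}\mathbf e+O(\theta)\}+O(1)$. Hence $w(3T)$ lies in a fixed compact subset of $(w_\infty,\infty)$. After that time, $w$ remains positive, and Eq.~(\ref{riccati}) holds with errors $o(1+w^2)$ in $\dot w$ and $o(1+w)$ in $\dot U/U$. By comparison, $w$ enters any prescribed neighborhood of $w_\infty$ within a bounded time and stays there. Thus $t_r$ is finite, $\dot u(t_r)\le-c$, and the history at $t_r$ lies in the interior of $\Omega$.

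We denote the state at $t_r$ by $F(z)=(F_1,F_2)$, where $F_1$ is the slope and $F_2$ the history. This is the first return to a downward passage through $u=1$. We call the preceding excursion above $u=1$ a \emph{burst}. The return is transversal and takes longer than $T$. Hence $F$ is compact and $C^1$ in $z$, and $F$ and $DF$ depend continuously on the parameters \cite{Hale}.

Consider a sequence in $D$ with $L\to\infty$. If $s\to0$, then $t_r\to\infty$ and $F_1\to w_\infty$. If $s$ has a nonzero limit, Lemma~\ref{lem} applies. Hence $F_1=f(s,b)+o(1)$ uniformly on $D$.

For $|s|\ge s_1>0$, the lemma also gives the derivative. There is one near miss if $s>0$ and there are two if $s<0$. For $\zeta=(\zeta_w,\zeta_\phi)$ we therefore have
\begin{equation}\label{rankone}
\epsilon^jDF\,\zeta=\zeta_w\,\mathbf c+o(\|\zeta\|),\qquad
j=2\ \ (s>0),\qquad j=4\ \ (s<0).
\end{equation}
The vector $\mathbf c$ is bounded. By Eq.~(\ref{d2}), its first component is $\partial_sf$ times a positive factor bounded away from zero.

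\subsection{Contraction of Area}
\label{sec:3-4}

To obtain stable cycles, we show that $DF$ contracts area everywhere on $D$. Put $\eta=\epsilon/\Lambda^2$. Call a quantity \emph{moderate} if it is at most $C\eta^{-N_0}$ with an exponent $N_0$ independent of $s_0$ and $L$. By Eq.~(\ref{Lambda}), $1/\epsilon$, $\Lambda$ and $1/\ell$ are moderate. Let $(p,q)$ be the variation with initial value $\zeta$, where $\|\zeta\|\le1$.

First, we show that $p$ is moderate up to the time $3T$, and that $q(3T)$ is moderate. By Lemma~\ref{lem}, $|p|+|q|\le C\epsilon^{-2}$ on $[-\theta,T-\theta]$. Over a time at most $T$, Eq.~(\ref{var}) is an ordinary differential equation driven by earlier values of $p$. Moderate bounds can thus be continued in two ways:
\begin{itemize}
\item[(a)] over an interval on which $g'(u(t-T))$ is moderate;
\item[(b)] by Eq.~(\ref{hat}), over an interval $E+T$, provided that $\psi$ and $\dot\psi$ on $E$, the integral $\int_Eg(u)\,dt$, and $g(u)$ at the ends of $E$ are moderate. This bounds $p$ throughout and $q$ at the right end.
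\end{itemize}
Let $\rho=\Delta/(20\max B)$, so that $\rho<1/20$. If $\ell\le L^{-\rho}$, then $L$ and $g'$ are moderate, and (a) suffices.

Suppose that $\ell>L^{-\rho}$ and $d_2>0$, so that $\ell=\{1+o(1)\}s^2/2$. The set $\{|t|\le\theta:|u|\le\ell^2\}$ consists of two intervals $E_-$ and $E_+$ around the zeros $t_-$ and $t_+$ of $u$. By Eq.~(\ref{parabola}), both $|t|$ and $|\dot u|$ equal $s\{1+O(\theta)\}$ on them. We use (b) on $E_\pm+T$ and (a) on the rest of $J$. Then $p$ is moderate on $J$, and $q$ and $\dot v$ are moderate on $J$ outside $E_\pm+T$.

We claim that $J'$ avoids $E_\pm+T$. For $-\theta\le t<t_-$, we have $|u|\ge|t|(t_--t)/4$. At the right end $t'$ of $E_-$, therefore,
\begin{align*}
Q(T+t')&\le(t'-t_-)\int_{-\theta}^{t'}g(u)\,dt+\int_{-\theta}^{t_-}(t_--t)\,g(u)\,dt\\
&\le C\ell^2/s^2+12\epsilon\ln(1/s)\le Cs_0^2+3\rho b<\Delta/3 .
\end{align*}
Hence $u<-\Delta/2$ on $E_-+T$. On the other hand,
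\[
\int_{E_-}g(u)\,dt\ge\{1-O(\theta)\}\frac{2\epsilon\ln(L\ell^2)}{s}
\ge\{1-O(\theta)\}\frac{(1-2\rho)b}{s},
\]
and the gap between $E_-$ and $E_+$ is $2s\{1+O(\theta)\}$. Since $b>\Delta$, we get $Q\ge1.8\Delta\{1-O(\theta)\}$ on $E_++T$. By Eq.~(\ref{onJ}), $u>\Delta/2$ there, which proves the claim.

If $\ell>L^{-\rho}$ and $d_2<0$, then $|u|+1/L\ge\ell$ on $[-\theta,\theta]$, and (a) applies on all of $J$. For either sign of $d_2$, we have shown that $p$, $q$ and $\dot v$ are moderate on $J'$, where $\dot u\ge1$. By Eq.~(\ref{psidot}), (b) applies on $J'+T$, and (a) covers the remaining times up to $3T$.

Second, consider the flight. On $[3T,t_r]$ we have $\hat\alpha_i\ge\alpha_i/2$ and $|g'(u(t-T))|\le C\epsilon$. Variation of constants gives, for any $t''\in[3T,t_r]$,
\begin{equation}\label{flight}
\sup_{[t'',t_r]}(|p|+|q|)\le C\Big(\sup_{[t''-T,t'']}|p|+|q(t'')|\Big).
\end{equation}
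The vector $DF\,\zeta$ is read off from $(p,q)-\{p(t_r)/\dot u(t_r)\}(\dot u,\dot v)$ on $[t_r-T,t_r]$. Hence there is a fixed integer $N_0$ such that $\|DF\|$, and $|p|+|q|$ on $[3T,t_r]$, are at most $C\eta^{-N_0}$.

Third, we show that the flight erases all but one direction. Put $m_0=2N_0+1$ and $t_1=(m_0+4)T$, and now fix $s_0$ so small that Eq.~(\ref{high}) holds. On $[3T,t_1]$ we have $|g'(u)|\le C\eta$. We also have $c\Lambda\le|\dot Z|\le C\Lambda$ there, because $\mathsf A$ is invertible.

The vectors $\zeta$ for which $(p,q)$ is parallel to $\dot Z$ at $t_1$ form a subspace $X_0$ of codimension at most one. For such a $\zeta$, subtract the corresponding multiple of $\dot Z$, which also solves Eq.~(\ref{var}). The result $(\tilde p,\tilde q)$ vanishes at $t_1$, is at most $C\eta^{-N_0}$ on $[3T,t_1]$, and gives the same $DF\,\zeta$. Let $\mu_j$ be the maximum of $|\tilde p|$ on $[t_1-jT,t_1]$. Integrating Eq.~(\ref{var}) backward from $t_1$, with the delayed term as a forcing, we find
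\[
\mu_j\le C\eta\,\mu_{j+1}\qquad(1\le j\le m_0).
\]
Thus $\mu_1\le C\eta^{N_0+1}$, and Eq.~(\ref{flight}) yields
\begin{equation}\label{product}
\|DF\|\cdot\|DF|_{X_0}\|\le C\eta=o(1).
\end{equation}

Finally, define the area $|\zeta\wedge\zeta'|$ as the supremum of $\lambda(\zeta)\lambda'(\zeta')-\lambda(\zeta')\lambda'(\zeta)$ over functionals $\lambda,\lambda'$ of norm at most one. A change of basis multiplies it by the modulus of the determinant. Every plane has a basis of unit vectors with $\zeta\in X_0$ and with $\zeta'$ at distance one from $\mathbb R\zeta$. This basis has area at least one by the Hahn--Banach theorem. By Eq.~(\ref{product}), its image has area at most $2C\eta$.

We have now proved the following theorem.

\begin{thm}\label{thm:map}
For a sufficiently small $s_0$ and all large $L$, the return map $F$ is defined on $D$ and has these properties.
\begin{enumerate}
\item Uniformly on $D$, $w=w_*(b)+o(1)$ and $F_1=f(s,b)+o(1)$. Also, $F_2$ lies in the interior of $\Omega$.
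\item For any fixed $s_1>0$, uniformly on $|s|\ge s_1$, the derivative $\partial_wF_1$ has the sign of $s$, and
\[
|\partial_wF_1|\to\infty,\qquad \|\partial_wF_2\|\le C_0|\partial_wF_1|,\qquad
\|\partial_\phi F\|=o(|\partial_wF_1|).
\]
\item Everywhere on $D$, $|DF\zeta\wedge DF\zeta'|\le\frac12|\zeta\wedge\zeta'|$.
\end{enumerate}
\end{thm}

\section{Global bifurcation analysis}
\label{sec:4}

\subsection{Couple without a Non-secure Individual}

This case follows from a known result. Consider a system $\dot x=f^0(x,y)$, $\dot y=f^1(y,x(t-T))$, where the $f^i$ are $C^1$ and their derivatives in the second argument never vanish. Mallet-Paret and Sell \cite{MPS} proved that the $\omega$-limit set of a bounded solution either is one periodic orbit or consists of solutions whose $\alpha$- and $\omega$-limit sets contain only steady states.

Linear and secure returns have positive derivatives, so this applies to Eq.~(\ref{model}) for any synergy. A state that belongs to its own $\omega$-limit set is then steady or periodic. By the Poincar\'e recurrence theorem, every ergodic measure on a compact invariant set is carried by such an orbit and has zero entropy. The same is true of the planar system with $\tau=0$, whatever the returns. The variational principle gives the following theorem.

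\begin{thm}\label{thm:none}
If neither individual is non-secure, or if $\tau=0$, then the model in Eq.~\textup{(\ref{model})} is not chaotic for any parameter values.
\end{thm}

\subsection{Couple with a Non-secure Individual}

We return to the setting of Section~\ref{sec:3}. Since $f(\pm s_0,b_\infty)>w_\infty$, we can choose $b_1<b_\infty<b_2$ in the interior of $B$, as close to $b_\infty$ as we wish, such that
\begin{equation}\label{choice}
w_*(b_2)<w_\infty<w_*(b_1),\qquad w_*(b)<f(\pm s_0,b)\quad(b_1\le b\le b_2).
\end{equation}
For a fixed small $\kappa$, the quantity $b=2\beta_2\ln(\beta_1\kappa)/(\beta_1\kappa^2)$ decreases with $\beta_1$ when $\beta_1\kappa>e$. It runs from $b_2$ to $b_1$ over an interval $[\beta_1^-,\beta_1^+]$, on which $L\to\infty$ as $\kappa\to0$. We use $b$ as the parameter on this interval. All orbits of $F$ below are understood to stay in $D$.

\emph{Horseshoe.} Let $b$ be near $b_1$. Choose a compact interval $I_1\subset I$ around $w_*(b_1)$ that lies strictly above $w_\infty$ and strictly below $f(\pm s_0,b)$. By Theorem~\ref{thm:map}, $w\in I_1$ on $D$, and $F_1\in I_1$ forces $|s|>s_1$ for some fixed $s_1>0$. Given $w'\in I_1$, $\phi\in\Omega$ and a sign $\nu$, there is therefore exactly one $w=W_\nu(w',\phi)$ for which $F_1(w,\phi)=w'$ and $s$ has the sign $\nu$. Put $\Phi_\nu(w',\phi)=F_2(W_\nu,\phi)$. This is Shilnikov's cross form of the map \cite{Shilnikov}.

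Item 2 of Theorem~\ref{thm:map} gives $\|DW_\nu\|=o(1)$ and $\|\partial_{w'}\Phi_\nu\|\le C_0$. If $DF_1\zeta=0$, item 3 gives
\[
\|DF_2\zeta\|\,|\partial_wF_1|\le|DF\zeta\wedge\partial_wF|\le\|\zeta\| .
\]
Hence $\|\partial_\phi\Phi_\nu\|=o(1)$. For any two-sided sequence of signs $(\nu_j)$, the map
\[
(w_j,\phi_j)_{j\in\mathbb Z}\mapsto
\big(W_{\nu_j}(w_{j+1},\phi_j),\ \Phi_{\nu_{j-1}}(w_j,\phi_{j-1})\big)_{j\in\mathbb Z}
\]
is thus a contraction of $(I_1\times\Omega)^{\mathbb Z}$, with factor $1/2$ in the norm $\sup_j\max\{|w_j|,\|\phi_j\|/(4C_0)\}$. Its fixed point is the unique two-sided orbit with these signs. If two sequences agree for $|j|\le n$, their states at $j=0$ differ by at most $C2^{-n}$. The states therefore form a compact invariant set, which the future signs map continuously onto the one-sided shift on two symbols. So $F$ has entropy at least $\ln2$. The return times on this set are bounded, so the model is chaotic.

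\emph{Periodic orbits.} The family $F$, with $b\in[b_1,b_2]$, satisfies three conditions.
\begin{itemize}
\item[$(\mathbf H_1)$] For every $N$, the pairs $(b,z)$ with $F^N(z)=z$ form a compact set in the interior of the domain.
\item[$(\mathbf H_2)$] Every periodic orbit has at most one multiplier of modulus $\ge1$, counted with multiplicity. Such a multiplier is therefore real.
\item[$(\mathbf H_3)$] At $b_2$ there is no periodic orbit. At $b_1$ every periodic orbit has a multiplier of modulus $>1$, whose sign is the product of the $\nu_j$ over one period.
\end{itemize}
Indeed, a periodic point has $f(s,b)=w_*(b)+o(1)$. By Eq.~(\ref{choice}), this excludes both $s=\pm s_0$ and $b=b_2$. The rest of the boundary of $D$ was excluded in Sections~\ref{sec:3-2} and \ref{sec:3-3}. Since $F$ is compact, $(\mathbf H_1)$ follows.

Two multipliers of modulus $\ge1$ would give an invariant real plane whose area is not contracted. This proves $(\mathbf H_2)$.

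Along a periodic orbit at $b_1$, the derivative $DF$ preserves the cone $\|\zeta_\phi\|\le2C_0|\zeta_w|$ and multiplies $\zeta_w$ by a large factor of sign $\nu_j$. Hence there is a multiplier of modulus $>1$. By $(\mathbf H_2)$, the iterates of a vector in the cone align with its eigenvector, which gives the sign and proves $(\mathbf H_3)$.

For every odd $n$, we can thus fix an orbit $\mathcal O$ at $b_1$ with least period $n$ and a multiplier $>1$. We take the word $+$ for $n=1$, and two minus signs followed by $n-2$ plus signs for $n\ge3$.

\emph{Cascades.} The principle that the creation of a horseshoe forces cascades is due to Yorke and Alligood \cite{Yorke}; see also Refs.~\cite{Franks,Sander}. Our family is infinite dimensional and cannot be assumed generic, so we give the argument in full. It uses the orbit index of Chow, Mallet-Paret and Yorke \cite{CMY}.

Fix $j\ge0$ and put $N=2^jn$. Consider the pairs ($b$, orbit) whose period divides $N$. Near an orbit of least period $m$, all of them have least period $m$, except that $2m$ is possible when $-1$ is a multiplier. To see this, we follow Ref.~\cite{Shub}. Let $\Psi=F^{2m}$ if $-1$ is a multiplier, and $\Psi=F^m$ otherwise. By $(\mathbf H_2)$, the operator $\Sigma=\sum_{i<N}(D\Psi)^i$ is invertible at a point of the orbit. Near this point and parameter,
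\[
\Psi^N(z)-z=(\Sigma+\Sigma')\{\Psi(z)-z\},
\]
where $\|\Sigma'\|$ is small. Thus a nearby fixed point of $F^N$ is fixed by $\Psi$. Its period is also a multiple of $m$, by continuity.

It follows that the pairs with least period in $\{n,2n,\dots,N\}$ form a compact and relatively open set $\mathcal P_j$. Call an orbit a \emph{flip} if it has a multiplier $<-1$. The flips form an open subset of $\mathcal P_j$, and each is isolated at fixed $b$. Let $\mathcal W_j$ be the compact set of the other members, and let $\Gamma_j$ be its connected component through $(b_1,\mathcal O)$. Let $\mathcal E_j$ be the closed set where $DF^N$ has the eigenvalue $-1$. By $(\mathbf H_2)$, its members have least period $N$.

We claim that $\Gamma_j$ meets $\mathcal E_j$. If not, there is a set $\mathcal U\supset\Gamma_j$, open and closed in $\mathcal W_j$, that misses $\mathcal E_j$. On $\mathcal U$, and hence near it, $DF^N$ has no real eigenvalue $\le-1$. Every member of $\mathcal P_j$ near $\mathcal U$ therefore lies in $\mathcal U$ or is a flip of least period $<N$.

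Write $\mathcal P_j(b)$ and $\mathcal U(b)$ for the slices at $b$. Call an open and closed subset $\mathcal Y$ of $\mathcal P_j(b)$ \emph{admissible} if it consists of $\mathcal U(b)$ and of such flips. A small closed neighborhood of $\mathcal U(b)$ is admissible, because flips are isolated. By compactness, two admissible sets differ by finitely many flips. Let $i_l$ be the Leray--Schauder index of the fixed points of $F^{2^ln}$ that lie on orbits in $\mathcal Y$, and define
\[
\varphi(b)=\sum_{l=0}^{j-1}2^{-l-1}i_l+2^{-j}i_j .
\]
A nondegenerate fixed point has index $-1$ if the derivative has an eigenvalue $>1$, and $+1$ otherwise. A point on a flip of least period $2^hn$, with $h<j$, thus has index $+1$ for $l=h$ and $-1$ for $l>h$. It contributes $2^{-h-1}-2^{-h-1}=0$. Hence $\varphi(b)$ does not depend on $\mathcal Y$.

Take a neighborhood that isolates the points of $\mathcal Y$ among the fixed points of $F^N$. By $(\mathbf H_1)$, for nearby $b$ it still isolates a set of whole orbits, all close to $\mathcal Y$. This set contains the new slice of the compact set $\mathcal U$, and it is again admissible. By homotopy invariance of the index, $\varphi$ is constant on $[b_1,b_2]$. However, $(\mathbf H_3)$ gives $\varphi(b_2)=0$. It also shows that $\mathcal U(b_1)$ consists of finitely many orbits with a multiplier $>1$. Each contributes $-n$, and $\mathcal O$ is one of them, so $\varphi(b_1)<0$. This contradiction proves the claim.

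The set $\Gamma_j\cap\mathcal E_j$ is closed, nonempty and does not contain $\mathcal O$, so it is not open in the connected set $\Gamma_j$. One of its points is therefore approached by members of $\Gamma_j\setminus\mathcal E_j$. These have least period $N$ and a real multiplier close to $-1$. They are neither flips nor in $\mathcal E_j$, so this multiplier exceeds $-1$. Their other multipliers stay inside the unit circle by continuity. Hence they are stable.

Likewise, $\Gamma_{j+1}\cap\mathcal P_j$ is a closed, nonempty and proper subset of $\Gamma_{j+1}$. One of its points is therefore a limit of members of least period $2N$. By the local statement above, this point has least period $N$ and multiplier $-1$. Since $\Gamma_j\subset\Gamma_{j+1}$, the union $\bigcup_j\Gamma_j$ is a cascade with base $n$.

We thus arrive at our main theorem.

\begin{thm}\label{thm:main}
Let individual 2 be non-secure, and let individual 1 have a linear, secure or non-secure return. Fix any $\tau,\alpha_i,a_i>0$ and $\sigma_i\ge0$. For every $\beta_2>a_2$ close enough to $a_2$, there is an interval $[\beta_1^-,\beta_1^+]$ on which the return map $F$ of the model in Eq.~\textup{(\ref{model})} behaves as follows.
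\begin{enumerate}
\item At $\beta_1=\beta_1^-$, it has no periodic orbit.
\item At $\beta_1=\beta_1^+$, and for all nearby $(\beta_1,\beta_2)$, it has a horseshoe: its two-sided orbits correspond one to one to the sequences of two symbols. In particular, the model is chaotic on an open set of $(\beta_1,\beta_2)$.
\item For every odd $n$, the interval contains a period-doubling cascade with base $n$. In particular, for every $m\ge1$ there is a $\beta_1$ in the interval at which the model has an orbitally asymptotically stable cycle with exactly $m$ bursts per least period.
\end{enumerate}
\end{thm}

Note that the proof also locates the transition. By Eq.~(\ref{scales}), as $\kappa=\beta_2-a_2\to0$,
\[
\beta_1=\Big\{\frac{2a_2}{b}+o(1)\Big\}\frac{\ln(1/\kappa)}{\kappa^2},
\]
and $b$ can be confined to any neighborhood of the number $b_\infty$ in Eq.~(\ref{binf}). For the forgetting coefficients $\alpha_1=\alpha_2=1$ used in Ref.~\cite{SonPark}, this number is $b_\infty=\min_{y>0}(e^y-e^{-2\tau})/y$. One may equally fix a large $\beta_1$ and increase $\beta_2$, since $b$ also decreases with $\kappa$ when $\beta_1\kappa>e$. Thus an increase in the reactiveness of either individual can create the horseshoe.

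\section{Conclusion}
\label{sec:5}

We have classified the couples that can be chaotic in the delayed love model. By Theorems~\ref{thm:none} and \ref{thm:main}, chaos occurs for suitable reactiveness if and only if the delay is positive and at least one individual is non-secure. The trait that Son and Park found responsible for the Hopf bifurcation therefore also decides whether chaos is possible. For such a couple, the horseshoe is created through infinitely many period-doubling cascades with stable cycles of every period. Neither synergy nor a long delay is needed.

Several questions remain open. Our parameters have $\beta_1$ large and $\beta_2$ close to $a_2$, so the particular values simulated in Ref.~\cite{SonPark} are not covered. The horseshoe is of saddle type, and we have not shown that there is a chaotic attractor or that a couple starting from indifference becomes chaotic. We also do not know whether the cascades are connected to the Hopf branch, or whether they obey Feigenbaum's scaling.

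\end{document}
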